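\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\qed{\begin{flushright} {\bf q.e.d.} \end{flushright} }
\newcommand\prf{\noindent {\bf Proof :}  }

\newcommand\bits{{\{0,1\}}}
\newcommand\EA{\mathrm{EA}}
\newcommand\Con{\mathrm{Con}}
\newcommand\Unsat{\mathrm{Unsat}}
\newcommand\Ins{\mathrm{Ins}}
\newcommand\Jus{\mathrm{Just}}
\newcommand\Mem{\mathrm{Mem}}
\newcommand\Count{\mathrm{Count}}
\newcommand\Err{\mathrm{Err}}
\newcommand\LI{\mathrm{LI}}
\newcommand\rk{\mathrm{rk}}
\newcommand\net{{\mathcal N}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Lower bounds for uniform extended resolution and the non-existence of complete
relativized NP search problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove unconditional lower bounds for uniform refutations in extended resolution ER.
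The clauses expressing that elementary arithmetic, or any consistent theory containing it,
has a short proof of contradiction have no DLOGTIME-uniform ER-refutations of polynomial
size. The same holds for the reflection principle of implicit ER.

We also prove that no total relativized NP search problem is complete, even under Turing
reductions. For every such theory $T$ there is a problem, total for all oracles, that does not
reduce in polynomial time to any problem provably total in $T$.

The proofs combine G\"odel's argument with the fact that the correctness of a uniform
refutation, or of a reduction, is a very short statement. The explicit lower bounds also use the
recent subexponential algorithm for counting satisfying assignments. We obtain no lower
bound for non-uniform ER-refutations.
\end{abstract}

Fix a consistent theory $T$ and a number $N$. There is a natural set of clauses, of bounded
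width and of size polynomial in $N$, whose satisfying assignments code the $T$-proofs of $0=1$
shorter than $N$. The set is unsatisfiable. Can extended resolution ER refute it in polynomial
size? It is conjectured that every proof system fails to do so once $T$ is strong enough, see
\cite{KP89,Pud17}. However, no super-polynomial lower bound for ER is known.

There is a parallel question about search problems. Kraj\'{\i}\v{c}ek \cite{Kra15} reduced all
short ER-refutations to one family of clauses $\Gamma(0,s,k)$, which asserts that resolution
refutes the definition of some circuit. Finding a false clause of $\Gamma(0,s,k)$ is a
relativized NP search problem in the sense of \cite{BCEIP}, and it is complete among those
provably total in $V^1_1$. He treated $V^1_2$ using the implicit version iER of ER from
\cite{Kra-implicit}. Other complete problems for $V^1_2$ are given in \cite{KNT,BB}, and
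implicit proofs were recently related to search problems and to quantified calculi in
\cite{FGPR,PT}.

These results describe what lies below a given problem or proof system. One would like to know
that something lies above it. It is expected that iER is stronger than ER, and that no total NP
search problem is complete \cite{MP,Pud17}. The latter is known relative to a specially
constructed oracle \cite{Pud15}, where a problem needs to be total for that one oracle only.
For problems total for all oracles, a separation from $\Gamma(0,s,k)$ under non-uniform
reductions amounts to a lower bound for ER (cf.\ \cite{BFI}).

We settle these questions for uniform refutations and uniform reductions, without any
complexity-theoretic hypothesis.
\begin{enumerate}
\item The finite consistency statements of any theory containing elementary arithmetic have no
DLOGTIME-uniform ER-refutations of polynomial size (Theorem \ref{con}). Uniformity is meant as
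for circuits \cite{BIS}: the connection language of the refutation is decidable in time
$O(\log N)$.
\item The reflection principle for iER has no such refutations either (Theorem \ref{ier}).
\item No total relativized NP search problem is complete under polynomial time Turing
reductions (Corollary \ref{nocomplete}). Also, some uniform sets of clauses have no
quasi-polynomial ER-refutations whose lines are computable in poly-logarithmic time
(Corollary \ref{hard}).
\end{enumerate}
As far as we know, 1 and 2 are the first explicit super-polynomial lower bounds for uniform ER.
They stand to the general problem roughly as Allender's bound for uniform threshold circuits
\cite{All} stands to circuit complexity. They do not follow from a time hierarchy theorem, or
from G\"odel's theorem alone. The difficulty is that a machine may describe correct refutations
although no given theory proves that it does.

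The closest earlier work is Kraj\'{\i}\v{c}ek's \cite{Kra-diag}. He proved that E contains a
function of exponential circuit complexity, or NP $\neq$ coNP, or there is no p-optimal proof
system. We take from there the idea of compressing a proof of a finite consistency statement
and then applying the lower bound of Friedman and Pudl\'ak. In \cite{Kra-diag} the correctness of
the compressed proof is certified by assuming NP $=$ coNP. We remove that assumption in two
ways. For 3 we apply the assumed reductions a second time, to the statement of their own
correctness; uniformity is used twice in a similar way in \cite{SW}. For 1 and 2 we certify
correctness by a fast algorithm, in the spirit of \cite{Wil}.

That algorithm is the subexponential algorithm for counting satisfying assignments due to OpenAI
and Anthropic, as described by Uezato and Sonoda \cite[Secs.~1.2 and 1.4.1]{US}. We need a
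version for Turing machines that is provably correct in $V^1_2$, so Section \ref{counting}
contains a full proof. The determinant, the cubes of wires and the labelling used there come
from the account in \cite{US}, and we claim no novelty for them.

We assume the basic facts about bounded arithmetic found in \cite{kniha}. Two theorems from
\cite{Kra-implicit,KNT} are needed for item 2 only, and they are stated where they are used.

\section{Formalization: sets $\Theta_B(n)$ and their refutations} \label{form}

A {\em theory} is a consistent theory with a polynomial time set of axioms that contains
$\EA = I\Delta_0 + \mathrm{Exp}$. Numerals are binary and the length of a proof is its number of
bits. The formula $\Con_T(N)$ says that $0=1$ has no $T$-proof shorter than $N$. We use two
well-known facts.
\begin{enumerate}
\item[(F1)] For each polynomial time predicate $A$, the true sentences $A(\overline w)$ have
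$\EA$-proofs of length polynomial in $|w|$.
\item[(F2)] (Friedman, Pudl\'ak; see \cite{Pud86,Pud17}.) For each theory $T$ there is
$\eps_0>0$ such that, for all large $N$, every $T$-proof of $\Con_T(\overline N)$ has length at
least $N^{\eps_0}$.
\end{enumerate}

A {\em polynomial time set} $B$ is given by a one-tape machine and a constant $c$. It consists of
the strings of length $2^n$, $n \geq 1$, that the machine accepts in fewer than $2^{cn}$ steps.
An accepting machine returns to the first cell and stays there in a fixed state. Shorter strings
are {\em padded} to length $2^n$ by appending $10\dots0$.

The set of clauses $\Theta_B(n)$ describes an accepting computation. It has variables $x_{i,j,a}$,
where $i,j<2^{cn}$ and $a$ is a tape symbol, possibly marked by a state. Its clauses say:
\begin{itemize}
\item each cell $(i,j)$ holds exactly one $a$;
\item row $0$ is an initial configuration, with arbitrary bits in the first $2^n$ cells;
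\item each cell of row $i+1$ is determined from the three cells above it;
\item the first cell of the last row signals acceptance.
\end{itemize}
There are $2^{\Theta(n)}$ clauses of bounded width, and variables are named by $O(n)$-bit numbers.
To recognize a clause one only compares and increments such numbers. This takes time $O(n)$ on a
multitape machine, and it can be done by circuits of size $O(n)$. The theory $S^1_2$ proves, when
$2^n$ is a length, that $\Theta_B(n)$ is satisfiable iff $B$ has an element of length $2^n$.

Let $\Unsat_B(n)$ say that no assignment satisfies $\Theta_B(n)$. In $V^1_2$ the number $n$ is a
length and assignments are sets. In $\EA$ sets are read as finite tables, and under this reading
$\EA$ proves all that $V^1_2$ proves.

Our two explicit examples are the following empty sets.
\begin{itemize}
\item $B_T$ consists of the padded $T$-proofs of $0=1$. Thus $\EA$ proves that $\Unsat_{B_T}(n)$
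implies $\Con_T(2^n)$.
\item $I$ consists of the padded triples formed by a formula, an iER-proof of it and an assignment
falsifying it. Thus $\Unsat_I(n)$ is the reflection principle for iER.
\end{itemize}

\bigskip

An ER-refutation of $\Theta_B(n)$ with {\em address length} $\ell$ has variables $z<2^\ell$,
among them those of $\Theta_B(n)$, and lines $D_u$ for $u<2^\ell$. It is given by its
{\em connection language}, which consists of three relations on strings of $O(\ell)$ bits.
\begin{itemize}
\item $\Mem(u,\lambda)$ says that the literal $\lambda$ belongs to $D_u$.
\item $\Ins(z,\iota)$ says that $\iota$ is the instruction for $z$. This is the word {\em free}, or
one of $0$, $1$, $\neg z'$, $z' \vee z''$, $z' \wedge z''$ with $z',z''<z$. An instruction other
than {\em free} has the usual defining clauses, at most three.
\item $\Jus(u,J)$ says that $J$ justifies $D_u$. Here $J$ is one of the following:
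\begin{enumerate}
\item[(j1)] a clause $C \subseteq D_u$ of $\Theta_B(n)$ whose variables are free;
\item[(j2)] a triple $(z,\iota,C)$, where $\Ins(z,\iota)$ holds and $C \subseteq D_u$ is a defining
clause of this instruction;
\item[(j3)] a triple $(v,v',z)$ with $v,v'<u$, $D_v \subseteq D_u \cup \{z\}$ and
$D_{v'} \subseteq D_u \cup \{\neg z\}$.
\end{enumerate}
\end{itemize}
Weakening is built into the rules, and superfluous addresses can be filled by repeating a line.
Three arbitrary relations form a refutation iff:
\begin{enumerate}
\item[(r1)] no $z$ has two instructions and no $u$ has two justifications;
\item[(r2)] $\Ins$ and $\Jus$ have $2^\ell$ elements each;
\item[(r3)] all instructions and justifications are as described above;
\item[(r4)] the last line is empty.
\end{enumerate}
A {\em fault} is a tuple witnessing the failure of (r1), (r3) or (r4). It has $O(\ell)$ bits. It is
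recognized by $O(1)$ queries to the three relations, $O(1)$ comparisons and one test of
membership in $\Theta_B(n)$.

\begin{lemma} \label{sound}
$V^1_2$ proves that if three relations have no fault and satisfy (r2), then $\Unsat_B(n)$.
\end{lemma}

\prf
By (r1), (r2) and counting, every variable has an instruction and every line has a justification.
Take a satisfying assignment and keep its values on the free variables. By
$\Sigma^{1,b}_1$-induction, give the other variables the values their instructions prescribe. By
induction on $u$ each $D_u$ is true, contradicting (r4).
\qed

Refutations of $\Theta_B(n)$, $n \geq 1$, are {\em DLOGTIME-uniform of polynomial size} if
$\ell = O(n)$ and a multitape machine, given $1^n$ and $1^\ell$, decides the connection language
in time $O(n)$. Recall that $n$ is logarithmic in the size of $\Theta_B(n)$. A typical example of
this kind of uniformity is Cook's ER-refutation of the pigeonhole principle \cite{Coo76}. Its
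lines are indexed by tuples of numbers, and premises are found by simple changes of the entries.

Refutations are {\em locally computable} if a machine running in time $n^{O(1)}$ computes
$1^\ell$, the instruction of each variable and the justification of each line, and decides
$\Mem$. Such refutations may have quasi-polynomial size.

\section{Reductions} \label{red}

A {\em relativized NP search problem} is a polynomial time oracle predicate $R(\alpha,x,y)$ with
$|y|$ polynomially bounded in $|x|$. It is {\em total} if a solution $y$ exists for every $x$ and
every oracle $\alpha$. It is {\em provably total in $T$} if $T$ proves this for all oracles given
by finite tables, with value $0$ outside the table.

A {\em Turing reduction} of $S$ to $R$ is a polynomial time machine with input $x$ and oracle
$\alpha$. It may ask queries $(x',C)$, where $C$ is an oracle circuit defining an oracle
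$C^\alpha$, and it receives any $y$ with $R(C^\alpha,x',y)$. It must output a solution of $S$ for
$\alpha$ and $x$, whichever answers it receives. Many-one reductions are a special case. In a
{\em non-uniform} reduction the machine and the circuits may also consult a fixed but arbitrary
advice oracle. This covers the reductions by decision trees.

Let $S_B$ be the problem of finding a clause of $\Theta_B(|x|)$ false under $\alpha$. It is total
iff $B$ is empty.

A {\em test for $B$ in $T$} consists of a polynomial time predicate $E$ and a polynomial $p$ such
that the statement
\begin{equation} \label{noerr}
\forall w \in \bits^{p(n)}\ \neg E(1^n,w)
\end{equation}
is true for all $n$, and $T$ proves that for all $n$ it implies $\Unsat_B(n)$. We do not require
that $T$ proves (\ref{noerr}).

\begin{lemma} \label{tests}
Let $T$ be a theory and let $R$ be provably total in $T$.
\begin{enumerate}
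\item If $S_B$ is Turing reducible to $R$, or the sets $\Theta_B(n)$ have locally computable
ER-refutations, then $B$ has a test in $T$.
\item If $S_B$ is non-uniformly reducible to $R$, then the sentences $\Unsat_B(\overline n)$ have
$T$-proofs of length $2^{n^{O(1)}}$.
\item If $\Theta_B(n)$ has an ER-refutation of size $s$, then $\Unsat_B(\overline n)$ has a
$T$-proof of length $(s+2^n)^{O(1)}$.
\end{enumerate}
\end{lemma}

\prf
Equip all machines with clocks. Suppose $M$ reduces $S_B$ to $R$. Let $w$ code a table $a$ and a
list $y_1,y_2,\dots$. Run $M$ on $1^n$ with oracle $a$, answering its $i$-th query by $y_i$. Let
$E(1^n,w)$ hold if all these answers are solutions to the queries, but the output is not a clause
of $\Theta_B(n)$ false under $a$. As $M$ is correct, $E$ never holds.

Argue now in $T$. Assume (\ref{noerr}) and let $\alpha$ be any assignment. By the totality of $R$
and induction on the number of queries, $M$ has a run on $\alpha$ in which all answers are
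solutions. The run, the checks of the answers and the check of the output together read
polynomially many values of $\alpha$. These values and the answers fit into a string $w$ of length
$p(n)$, for a suitable polynomial $p$. Since $E(1^n,w)$ fails, the output is a clause false under
$\alpha$.

For locally computable refutations let $E$ recognize faults. Condition (r2) holds because $\Ins$
and $\Jus$ are graphs of functions, so Lemma \ref{sound} applies. This proves 1.

For 2, the part of the advice that can be read on input $1^n$ is a table of size $2^{n^{O(1)}}$.
The argument above works in $T$ with the table as a parameter. For the actual table,
(\ref{noerr}) can be checked in time $2^{n^{O(1)}}$, and so by (F1) it has a proof of such length.

Part 3 follows from (F1) and the soundness of ER in $\EA$.
\qed

\begin{theorem} \label{dich}
Let $T$ be a theory and assume that $B_T$ has a test in $T$. Then there are an empty polynomial
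time set $B$ and $\delta>0$ such that, for all large $k$, every $T$-proof of
$\Unsat_B(\overline k)$ has length at least $2^{2^{\delta k}}$.
\end{theorem}

\prf
Let $(E,p)$ be the test. Let $B$ consist of the padded pairs $(1^n,w)$ with $|w|=p(n)$ and
$E(1^n,w)$. This set is empty. Choose $e$ such that for $n \geq 2$ these pairs are shorter than
$n^e$. The theory $T$ proves, for all $k$ and all $n \geq 2$ with $n^e \le 2^k$, the implications
$$
\Unsat_B(k)\ \rightarrow\ \forall w \in \bits^{p(n)}\, \neg E(1^n,w)\ \rightarrow\
\Unsat_{B_T}(n)\ \rightarrow\ \Con_T(2^n)\ .
$$
Given a large $k$, put $n=\lfloor 2^{k/e}\rfloor$ and $N=2^n$. A proof of $\Unsat_B(\overline k)$
extends by $n^{O(1)}$ bits to a proof of $\Con_T(\overline N)$. By (F2) its length is at least
$2^{\eps_0 n}-n^{O(1)}$. Any $\delta<1/e$ will do.
\qed

\begin{corollary} \label{hard}
For every theory $T$ there is an empty polynomial time set $B$ such that:
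\begin{enumerate}
\item the total problem $S_B$ is not Turing reducible to any problem provably total in $T$;
\item the sets $\Theta_B(n)$ have no locally computable ER-refutations.
\end{enumerate}
Moreover, either one can take $B=B_T$, or one can choose $B$ so that 1 holds for non-uniform
reductions and all ER-refutations of $\Theta_B(n)$ have size $2^{2^{\Omega(n)}}$.
\end{corollary}

\prf
If $B_T$ has no test in $T$, use part 1 of Lemma \ref{tests}. Otherwise take $B$ from Theorem
\ref{dich} and use parts 2 and 3.
\qed

\begin{corollary} \label{nocomplete}
For every total relativized NP search problem $R$ there is another one that is not Turing
reducible to $R$. In particular, this holds for the problem $\Gamma(0,s,k)$ of \cite{Kra15}.
\end{corollary}

\prf
Apply Corollary \ref{hard} to $\EA$ extended by the true sentence that $R$ is total.
\qed

\section{Counting faults} \label{counting}

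The last corollaries do not tell us which set $B$ is hard. To identify one we shall verify
(r1)--(r4) in time $2^{o(n)}$. Logarithms are binary, and $H$ is the binary entropy function.

Put $Q=\bits^d$ and $q=2^d$, and let $\bar p$ be the antipode of $p \in Q$. Consider rational
valued functions $A(x,y)$ of $x,y \in \bits^Q$. For $s \le d$ let $\rk_s(A)$ be the least number of
products $f \cdot g$ with sum $A$, where $f$ depends only on the bits $x_p,y_p$ with $p_s=0$ and
$g$ only on those with $p_s=1$.

\begin{lemma} \label{cube}
For every $\eta>0$ there is $d$ such that the function $\prod_{p \in Q}[x_p=y_{\bar p}]$ is a sum
of at most $2^{\eta q}$ non-zero functions $A$, each satisfying
$\prod_{s=1}^d \rk_s(A) \le 2^{\eta qd}$.
\end{lemma}

\prf
Let $X$ be the adjacency matrix of the cube $Q$ and $Y$ the permutation matrix of
$p \mapsto \bar p$. The characters $\chi_S$, $S \subseteq \{1,\dots,d\}$, form a common eigenbasis,
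with eigenvalues $d-2|S|$ and $(-1)^{|S|}$ respectively. By interpolation there is a rational
polynomial $P$ of degree at most $2d^{2/3}$ with $P(d-2j)=(-1)^j$ for all integers $j$ such that
$|j-d/2| \le d^{2/3}$. Put $K=P(X)$ and $R=Y-K$. Then:
\begin{itemize}
\item $K_{p,p'}=0$ if $p$ and $p'$ differ in more than $2d^{2/3}$ coordinates;
\item $R$ has rank at most $qd^{-1/3}/4$, by Chebyshev's inequality, because $R\chi_S=0$ whenever
$\big||S|-d/2\big| \le d^{2/3}$.
\end{itemize}
For indeterminates $t_0,\dots,t_d$ define the $q \times q$ matrix $U$ by
$$
U_{p,p'}\ =\ [x_p=y_{p'}] \cdot \Big(t_0R_{p,p'}+K_{p,p'}\prod_{s:\,p_s \neq p'_s}t_s\Big)\ .
$$
When all $t_i$ are $1$ its entries are $[x_p=y_{p'}]\,Y_{p,p'}$. For $d \geq 2$ the antipodal
permutation is even, so then $\det U=\prod_p[x_p=y_{\bar p}]$. Hence this product is the sum of the
coefficients $A_r(x,y)$ of the monomials $t_0^{r_0}\cdots t_d^{r_d}$ in $\det U$. There are at most
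$\nu=(q+1)^{d+1}=2^{o(q)}$ monomials.

Let $A_r \neq 0$. By the first property, $r_1+\dots+r_d \le 2qd^{2/3}$. For fixed $x,y$ the matrix
$([x_p=y_{p'}]R_{p,p'})$ is a sum of two matrices obtained from $R$ by erasing rows and columns.
Its rank is thus at most $qd^{-1/3}/2$. By the multilinearity of the determinant, this also bounds
$r_0$. So the numbers $\kappa_s=(r_0+r_s)/q$, $1 \le s \le d$, have average at most $3d^{-1/3}$.

Fix $s$ and put $k=r_0+r_s$. Write $U=U'+U''$, where $U''$ consists of the terms $K_{p,p'}$ with
$p_s=p'_s$. The entries of $U'$ are linear forms in $t_0,t_s$, while $U''$ contains neither
indeterminate. In the expansion
$$
\det U\ =\ \sum_{F,F' \subseteq Q,\ |F|=|F'|} \pm \det U'[F,F'] \cdot
\det U''[Q \setminus F,Q \setminus F']
$$
only the terms with $|F|=k$ contribute to $A_r$; in particular $k \le q$.

The matrix $U''$ is block diagonal. Hence the second minor is $0$ or, up to sign, a product of two
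minors, each depending on the bits in one half of the cube. The first minor depends only on the
$2k$ bits $x|_F$ and $y|_{F'}$. Split the term according to their $4^k$ values. The indicator of
each value is again a product over the two halves. Each resulting term is therefore a product of two
polynomials in $t_0,\dots,t_d$, one for each half, and its coefficient at a given monomial is a sum
of at most $\nu$ products $f \cdot g$. Consequently
$$
\log \rk_s(A_r)\ \le\ \log\Big(\binom{q}{k}^2 4^k \nu\Big)\ \le\
2q\,(H(\kappa_s)+\kappa_s)+\log\nu\ .
$$
As $H$ is concave, the average of the right-hand side over $s$ is $o(q)$, uniformly in $r$. Take
$d$ large.
\qed

A {\em network} $\net$ is a multigraph without loops or isolated vertices. Its edges are called
{\em wires}, and each vertex has a predicate, given by a table, on the bits of the incident wires.
Let $Z(\net)$ be the number of assignments of bits to wires that satisfy all the predicates.

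It is important below that one function, with one proof of correctness, serves for all $\eps$.

\begin{lemma} \label{network}
There is a polynomial time function $\Count(\net,c)$, which returns an integer or fails, such that:
\begin{enumerate}
\item $V^1_2$ proves that any integer it returns equals $Z(\net)$;
\item for fixed $\Delta$ and $\eps>0$, every network with $m$ wires and degrees at most $\Delta$
has a string $c$ of length $O(2^{\eps m})$ on which $\Count$ does not fail.
\end{enumerate}
\end{lemma}

\prf
Orient the wires arbitrarily. The string $c$ supplies the following data, followed by padding.
\begin{itemize}
\item A number $d$, functions $A$ summing to $\prod_p[x_p=y_{\bar p}]$, and for each $A$ and $s$ a
decomposition of $A$ into products $f \cdot g$ in direction $s$. All these are given by tables.
\item A number $L$ and a labelling of the vertices by words in $\{1,\dots,L\}^d$.
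\item Disjoint sets of wires called {\em cubes}. For words $u,v$ and $p \in Q$, let $u^p$ have
$s$-th letter $u_s$ if $p_s=0$ and $v_s$ if $p_s=1$. A cube of type $(u,v)$ consists of distinct
wires $e_p$, $p \in Q$, where $e_p$ leads from a vertex labelled $u^p$ to one labelled
$u^{\bar p}$.
\end{itemize}
The algorithm checks these data by exhaustive search and then evaluates the sum described next. It
fails if a check fails or if it needs more than $|c|$ steps.

Give the two ends of each wire in a cube separate bits. Call the bit at the tail of $e_p$ by the
name $x_p$, and the bit at its head $y_{\bar p}$. Then both $x_p$ and $y_p$ sit at vertices labelled
$u^p$. The number $Z(\net)$ is the sum, over all these bits and the bits of the wires outside cubes,
of the product of the vertex predicates and of one factor $\prod_p[x_p=y_{\bar p}]$ for each cube.

Branch on the bits of the wires outside cubes, and on the choice of a summand $A$ for each cube. In
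each branch take the direction $s$ that minimizes the product of the lengths of the decompositions
of the chosen summands. Branch further on the choice of a term $f \cdot g$ for each cube.

Now divide the vertices into $L$ classes by the $s$-th letter of their labels. For a cube of type
$(u,v)$, the factor $f$ reads only bits in class $u_s$, and $g$ only bits in class $v_s$. A vertex
predicate also reads only one class. So the remaining sum is a product of $L$ sums, one over the
bits of each class. Compute each by exhaustive search, and add the products over all branches.

The proof of correctness uses only the identities that were checked, the distributive law and
changes of the order of summation. After clearing denominators, all sums are sums of integers of
polynomial length over index sets of at most exponential size. The theory $V^1_2$ can code their
partial sums by sets and prove these laws by induction. This gives 1.

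For 2 put $\eta=\eps/8$ and $L=\lceil 8/\eps \rceil$, and take $d$ and the tables from Lemma
\ref{cube}. We may assume that $m$ is large. Label the vertices independently at random. For a given
ordered pair of words, the number of wires whose ends carry that pair has mean $m/L^{2d}$ and
variance $O(\Delta m)$. By Chebyshev's inequality, under some labelling every pair occurs at least
$m/L^{2d}-m^{2/3}$ times. Put $\mu=\lfloor (m/L^{2d}-m^{2/3})/q \rfloor$.

For each $p$ the map $(u,v) \mapsto (u^p,u^{\bar p})$ is a bijection. So $\mu$ cubes of every type
require exactly $q\mu$ wires for each pair of words, and we can form them. Only $o(m)$ wires remain
outside cubes. In every direction each class contains $2q\mu L^{2d-1} \le 2m/L$ of the end bits.

There are at most $m/q$ cubes, hence at most $2^{\eta m}$ choices of summands. For each choice, the
product of all $\rk_s(A)$ over all cubes and all $d$ directions is at most $2^{\eta md}$. The best
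direction therefore leaves at most $2^{\eta m}$ choices of terms. The total time is at most
$2^{2\eta m+2m/L+o(m)} \le 2^{\eps m}$.
\qed

\begin{lemma} \label{machine}
For each multitape machine $E$ there is a polynomial time function of $(x,1^r,1^t,c)$, which returns
an integer or fails, such that:
\begin{enumerate}
\item $V^1_2$ proves that any integer it returns is the number of $w \in \bits^r$ for which $E$
accepts $(x,w)$ within $t$ steps;
\item for each $\eps>0$, all large $t$ and all $x,r$ with $|x|+r<t$, it does not fail for some $c$
of length at most $2^{\eps t}$.
\end{enumerate}
The same holds for counting the inputs accepted by a circuit of size at most $t$.
\end{lemma}

\prf
A circuit becomes a network with $O(t)$ wires and bounded degrees once fan-out is replaced by trees
of copying gates. Each unused input contributes a factor $2$.

For a machine with $h$ tapes we use blocks as in \cite{HPV}. The string $c$ supplies a number $b$.
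Cut the tapes into blocks of $b$ cells and the time into phases of $b$ steps. During a phase each
head stays in the block where it started or in the two adjacent ones; we say that the phase
{\em uses} these blocks. A {\em trajectory} records, for each phase and head, in which of the three
blocks the head ends. There are $3^{h\lceil t/b \rceil}$ trajectories.

For each trajectory build a network with one vertex for each phase. The vertex receives the state
from the preceding phase. It receives the contents of each block it uses, with the head marked,
from the last earlier phase that used this block. If there is no such phase, the initial contents
are built into the predicate, except that each bit of $w$ arrives on a wire from an unconstrained
vertex of degree one. The predicate says that the outgoing wires carry the result of the phase and
that the heads end as the trajectory prescribes. In the last phase it also requires acceptance.

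By induction on phases, the satisfying assignments correspond to the accepted strings $w$ with the
given trajectory, up to a factor $2$ for each bit of $w$ that lies in no used block. The function
applies $\Count$ to all these networks, with auxiliary strings listed in $c$, and adds the results.
The argument is an induction available in $V^1_2$, which gives 1.

The networks have degrees $O(b)$ and at most $Ct$ wires for large $t$, where $C$ depends only on
$E$. Choose a constant $b$ so that there are at most $2^{\eps t/3}$ trajectories, and apply Lemma
\ref{network} with $\eps/(3C)$.
\qed

Say that a refutation of $\Theta_B(n)$ is {\em $(M,K)$-described} if $\ell \le Kn$ and its
connection language is decided by the multitape machine $M$ in time $Kn$, or by some circuit of size
$Kn$. The circuit may depend on $n$ arbitrarily.

\begin{theorem} \label{verify}
For every polynomial time set $B$ and every machine $M$ there is a polynomial time predicate
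$W(c,1^n)$ such that:
\begin{enumerate}
\item $V^1_2$ proves $W(c,1^n) \rightarrow \Unsat_B(n)$;
\item for all $K$ and $\eps>0$ and all large $n$, if $\Theta_B(n)$ has an $(M,K)$-described
ER-refutation, then $W(c,1^n)$ holds for some $c$ of length at most $2^{\eps n}$.
\end{enumerate}
\end{theorem}

\prf
The string $c$ contains $1^\ell$, and either a time bound $1^t$ for $M$ or a circuit of size $t$.
These determine three relations. Their faults are recognized in time, or circuit size,
$O(t+\ell+n)$. The string $c$ also contains three auxiliary strings for Lemma \ref{machine}. With
them $W$ checks that the number of faults is $0$ and that $\Ins$ and $\Jus$ have $2^\ell$ elements
each. Part 1 follows from Lemma \ref{sound}. Part 2 follows from Lemma \ref{machine}, since
$t+\ell+n=O(Kn)$.
\qed

\section{Explicit lower bounds} \label{explicit}

\begin{theorem} \label{con}
Let $T$ be a theory, $M$ a multitape machine and $K$ a constant. For all large $n$ the set
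$\Theta_{B_T}(n)$ has no $(M,K)$-described ER-refutation. In particular, these sets have no
DLOGTIME-uniform ER-refutations of polynomial size.
\end{theorem}

\prf
Take $W$ from Theorem \ref{verify} for $B_T$ and $M$. The theory $T$ proves
$W(c,1^n) \rightarrow \Con_T(2^n)$. If $W(c,1^n)$ is true, then by (F1) the sentence
$\Con_T(\overline N)$, $N=2^n$, has a $T$-proof of length at most $(|c|+n)^e$, where $e$ depends
only on $T$ and $W$. By (F2) we get $|c| \geq 2^{\eps_0n/e}-n$ for large $n$. Now use part 2 of
Theorem \ref{verify} with $\eps<\eps_0/e$.
\qed

To replace the consistency of $T$ by the reflection principle for iER we need a substitute for (F2).
It rests on the following known facts.
\begin{enumerate}
\item[(F3)] \cite[Thm.~2.1]{Kra-implicit} The theory $V^1_2$ proves the soundness of iER. If
$V^1_2$ proves $\forall w\,A(w)$ with $A \in \Pi^b_1$, then iER-proofs of the propositional
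translations of $A$ can be constructed in polynomial time, provably in $S^1_2$.
\item[(F4)] \cite{KNT} There is a relativized NP search problem $\LI$, provably total in $V^1_2$,
to which every relativized NP search problem provably total in $V^1_2$ is many-one reducible,
provably in $PV(\alpha)$.
\item[(F5)] (See \cite{kniha}.) The translations of $\Pi^b_1$-theorems of $PV$ have polynomial size
ER-proofs, and $S^1_2$ proves the soundness of ER. The theorems of $S^1_2$ become theorems of
$V^1_1 \subseteq V^1_2$ when strings are read as sets and lengths as numbers (the RSUV
isomorphism).
\end{enumerate}

\begin{lemma} \label{godel}
Let $W$ be a polynomial time predicate such that $V^1_2$ proves
$W(c,1^m) \rightarrow \Unsat_I(m)$. There is $\delta>0$ such that, for large $m$, $W(c,1^m)$ implies
$|c| \geq 2^{\delta m}$.
\end{lemma}

\prf
Let $B$ be a polynomial time set. A {\em circuit reduction} $D$ for $(B,n)$ is a triple of oracle
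circuits. They compute an input of $\LI$, an oracle for $\LI$, and a map from solutions of $\LI$ to
clauses. An {\em error} of $D$ is a table $a$ together with a solution $y$ of the instance defined by
$D$ and $a$, such that $y$ is not mapped to a clause of $\Theta_B(n)$ false under $a$. It suffices to
consider tables of size polynomial in $|D|+n$. Let $\Err(B,n,D)$ be the canonical set of clauses
expressing that such an error exists.

A {\em certificate} for $(B,n)$ is a circuit reduction $D$ together with an ER-refutation of
$\Err(B,n,D)$. The theory $V^1_2$ proves that a certificate for $(B,n)$ implies $\Unsat_B(n)$.
Indeed, ER is sound, so $D$ has no error. Given a satisfying assignment, solve the instance of
$\LI$ that $D$ defines from it. The solution and the values read while checking and mapping it would
form an error.

Certificates are recognized in polynomial time, and the degree of the polynomial does not depend on
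$B$. By the recursion theorem there is a polynomial time set $G$ whose machine checks whether its
input of length $2^n$ is a padded certificate for $(G,n)$. For large $n$ this check finishes within
the time limit of $G$.

The theory $V^1_2$ proves that $G$ is empty. For if $w \in G$ has length $2^n$, then the computation
on $w$ satisfies $\Theta_G(n)$, while $w$ certifies $\Unsat_G(n)$. In particular $G$ really is
empty, and so
\begin{equation} \label{nocert}
\mbox{for large $n$, every certificate for $(G,n)$ has length at least $2^n$.}
\end{equation}

Apply (F3) to the formula $w \notin G$. The theory $S^1_2$ proves that its translations have
polynomial size iER-proofs, and that any $w \in G$ yields an assignment falsifying one of them. So
there is a constant $k$ such that $S^1_2$ proves, for lengths $2^n$ and $2^m$ with $m \geq kn$: if
$G$ has an element of length $2^n$, then $I$ has an element of length $2^m$. By the RSUV
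isomorphism, $V^1_2$ proves
$$
m \geq kn \ \wedge\ \Unsat_I(m)\ \rightarrow\ \Unsat_G(n)\ .
$$

Put $n=\lfloor m/k \rfloor$ and consider the following relativized problem with input $(c,1^m)$. If
$m \geq k$ and $W(c,1^m)$ holds, find a clause of $\Theta_G(n)$ false under the oracle; otherwise
output $0$. We have just seen that it is provably total in $V^1_2$. By (F4) it has a many-one
reduction to $\LI$ that is provably correct in $PV(\alpha)$. Fixing the input turns this reduction
into a circuit reduction $D_{c,m}$, computable from $(c,1^m)$ in polynomial time.

Substitute a table for $\alpha$ in the proof of correctness. We find that $PV$ proves, for
$m \geq k$: if $W(c,1^m)$, then no assignment satisfies $\Err(G,n,D_{c,m})$. Take the ER-proofs of the
translations of this statement, and substitute the bits of a string $c$ for which $W(c,1^m)$ is true.
This yields an ER-refutation of $\Err(G,n,D_{c,m})$, and hence a certificate for $(G,n)$, of length at
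most $(|c|+m)^e$. The constant $e$ is independent of $c$ and $m$. By (\ref{nocert}) we have
$(|c|+m)^e \geq 2^n$, so any $\delta<1/(ke)$ will do.
\qed

\begin{theorem} \label{ier}
Let $M$ be a multitape machine and $K$ a constant. For all large $n$ the set $\Theta_I(n)$ has no
$(M,K)$-described ER-refutation. In particular, the reflection principle for iER has no
DLOGTIME-uniform ER-proofs of polynomial size.
\end{theorem}

\prf
Take $W$ from Theorem \ref{verify} for $I$ and $M$, and take $\delta$ from Lemma \ref{godel}. Use
part 2 of Theorem \ref{verify} with $\eps<\delta$.
\qed

By (F3), iER itself proves this reflection principle in polynomial size. If uniformity is relaxed to
local computability, Lemma \ref{godel} still gives an alternative.

\begin{corollary}
If the sets $\Theta_I(n)$ have locally computable ER-refutations, then some polynomial time
constructible unsatisfiable sets of clauses, of size $n^{O(1)}$, require ER-refutations of size
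$2^{\Omega(n)}$.
\end{corollary}

\prf
Take the clauses saying that the $n$-th refutation has a fault, and let $W(c,1^n)$ say that $c$ is an
ER-refutation of them. By (F5) and Lemma \ref{sound}, Lemma \ref{godel} applies.
\qed

\section{Concluding remarks}

The proof of Theorem \ref{con} uses two properties of ER. The correctness of a refutation amounts to
a fixed number of counts of tuples, each tuple being recognized in linear time with $O(1)$ queries
to the refutation. And $T$ proves that correct refutations are sound. So the theorem holds for any
proof system presented in such a format and any theory $T$ that proves its soundness.

Uniformity is essential to all our arguments. They do not exclude polynomial size ER-refutations of
$\Theta_{B_T}(n)$ or $\Theta_I(n)$ that have no short description. Extending Corollary
\ref{nocomplete} to non-uniform reductions would prove NP $\neq$ coNP, because the reflection
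principle of a polynomially bounded proof system gives a problem complete under such reductions.

Two problems may be closer at hand.
\begin{enumerate}
\item Does Corollary \ref{hard} hold with $B=B_T$? By the proof of Theorem \ref{con}, it is enough
that all tautologies of size $m$ have $T$-proofs of length $2^{m^{o(1)}}$. By Corollary \ref{hard}, a
negative answer gives an exponential lower bound for ER.
\item Do the sets $\Gamma(0,s,k)$ of \cite{Kra15} have DLOGTIME-uniform Frege refutations of
polynomial size? A negative answer would separate Frege systems from ER in the uniform setting.
\end{enumerate}

\end{document}
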